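\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sy}[1]{\mathsf S_{#1}}
\newcommand{\sym}{\mathsf{Sym}\,}
\newcommand{\aut}{\mathsf{Aut}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\par\smallskip\noindent{\em Claim #1.}}
\newcommand{\pclaim}[1]{\par\smallskip\noindent{\em Proof of Claim #1.}}
\newcommand{\eclaim}{\hfill$\Box$\par\smallskip}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Cartesian decompositions and diagonal groups]
{Normal endomorphisms, cartesian decompositions, and diagonal groups over arbitrary groups}
\author{Claude}
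\date{Autonomous unpublished manuscript}

\begin{abstract}
Praeger and Schneider showed that no quasiprimitive group of simple diagonal type lies in a wreath product in product action with finitely many coordinates. We allow any number of coordinates, and replace the simple group by any non-abelian directly indecomposable group with finite centre or finite abelianisation. Without these finiteness conditions the statement is false. For an arbitrary group $T$ we also classify the cartesian decompositions preserved by $T\wr\sy k$ in its diagonal action. Apart from three explicit constructions with $k\leq 4$, they come from direct decompositions of $T$.
\end{abstract}

\maketitle

\section{Introduction}

Part of the inclusion problem for the O'Nan--Scott classes is to decide which groups lie in a wreath product $\sym\Gamma\wr\sy\ell$ in product action. Groups of simple diagonal type never do. This is due to Praeger~\cite{incl} for finite primitive groups and to Baddeley, Praeger and Schneider~\cite[Corollary~1.3]{innate} for finite quasiprimitive groups. Praeger and Schneider~\cite[Theorem~1.1]{ps} extended it to infinite quasiprimitive groups, avoiding the classification of finite simple groups. (Their accompanying problem on uniform automorphisms was settled in~\cite{bj}.)

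In these results $\ell$ is finite, and the socle is $T^k$ with $T$ non-abelian and simple. Simplicity is used to write subdirect subgroups of $T^k$ as products of strips. Bailey, Cameron, Praeger and Schneider~\cite{bcps} have since studied diagonal groups over arbitrary groups $T$. Many of these are primitive although $T$ is not a product of simple groups; see~\cite[Theorem~1.6]{bcps}. On embeddings into wreath products they quote the theorem of~\cite{ps} for simple $T$, and we know of no later extension. Our aim is to treat general $T$ and general $\ell$.

Let $T$ be a non-trivial group, let $k\geq 2$ be an integer, and put $I=\{1,\ldots,k\}$ and $M=T^k$. Let $\Omega(T)$ be the set of right cosets in $M$ of $\Delta=\{(t,\ldots,t)\mid t\in T\}$. The group $\aut T\times\sy k$ acts on $M$ and preserves $\Delta$. By a {\em diagonal group over $T$} we mean the permutation group $G$ induced on $\Omega(T)$ by $M\rtimes G_0$, where $G_0\leq\aut T\times\sy k$. Its {\em top group} is the projection $P$ of $G_0$ to $\sy k$. The largest choice of $G_0$ gives the group $D(T,k-1)$ of~\cite{bcps}. A quasiprimitive group of simple diagonal type is a diagonal group for which $T$ is non-abelian simple and $P$ is transitive.

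A subgroup of a wreath product in product action preserves a non-trivial cartesian decomposition. Our definition of this term, in Section~\ref{sec:cd}, allows infinitely many factors and covers both restricted and unrestricted products. We need the following condition on $P$, which fails whenever $P$ is transitive:
\begin{equation}\label{star}
k\geq 3,\mbox{ and $P_b\leq P_a$ for some $a,b\in I$ in different $P$-orbits.}\tag{$*$}
\end{equation}

\begin{theorem}\label{main}
Let $T$ be a non-abelian, directly indecomposable group such that $\mathsf Z(T)$ or $T/T'$ is finite, and let $G$ be a diagonal group over $T$ with top group $P$. Then $G$ preserves a non-trivial cartesian decomposition if and only if \eqref{star} holds. In particular, if $P$ is transitive, then $G$ lies in no wreath product in product action with two or more coordinates, whether their number is finite or infinite.
\end{theorem}

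The theorem applies to all non-abelian simple groups, to all finite non-abelian indecomposable groups, and to non-abelian free groups. One would like to assume only that $T$ is non-abelian and indecomposable, but Example~\ref{ex:corner} shows that the conclusion can then fail, with $P$ cyclic of order $k=3$. Example~\ref{ex:periodic} shows that $k$ must be finite, even when $T$ is finite and simple and $G$ is quasiprimitive.

If $T=S_1\times\cdots\times S_\ell$, then $\Omega(T)=\Omega(S_1)\times\cdots\times\Omega(S_\ell)$. We call such decompositions, and their infinite analogues, {\em standard}; see Section~\ref{sec:cd}.

\begin{theorem}\label{qp}
Let $G$ be a diagonal group over a non-abelian group $T$.
\begin{enumerate}
\item If $G$ is quasiprimitive, then every $G$-invariant cartesian decomposition is standard.
\item Suppose that $\mathsf Z(T)=1$. Then $G$ preserves a non-trivial cartesian decomposition with finitely many factors if and only if \eqref{star} holds or $T=S_1\times\cdots\times S_r$, where $r\geq2$ and the $S_i$ are non-trivial subgroups permuted by $G_0$.
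\end{enumerate}
\end{theorem}

When all permutations of $I$ are present, no hypothesis on $T$ is needed.

\begin{theorem}\label{sym}
Let $T$ be any non-trivial group and let $\E$ be a cartesian decomposition of $\Omega(T)$ that is invariant under $T\wr\sy k$. Then $\E$ is obtained from a standard decomposition by splitting some (possibly none) of its factors $\Omega(S)$ in one of the following ways. Here $S$ is abelian, written additively, and $(x_1,\ldots,x_k)$ represents a point of $\Omega(S)$.
\begin{enumerate}
\item $k=2$ and $S=\Z/4\Z$. The two partitions are $\{0,1\mid 2,3\}$ and $\{1,2\mid 3,0\}$, applied to $x_2-x_1$.
\item $k=3$, and $S$ is uniquely $3$-divisible and has an endomorphism $\theta$ with $1+\theta+\theta^2=0$. The two coordinates are $x_1+x_2\theta+x_3\theta^2$ and $x_1+x_2\theta^2+x_3\theta$.
\item $k=4$ and $S$ is uniquely $2$-divisible. The three coordinates are $x_1+x_2-x_3-x_4$, $x_1-x_2+x_3-x_4$ and $x_1-x_2-x_3+x_4$.
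\end{enumerate}
In particular, $\E$ is standard if $k\geq5$ or if $T$ has no non-trivial abelian direct factor.
\end{theorem}

Each of (1)--(3) does define an $(S\wr\sy k)$-invariant cartesian decomposition of $\Omega(S)$. The last two reflect the familiar monomial forms of the standard representations of $\sy3$ and $\sy4$.

\begin{corollary}\label{cor}
Let $T$ be characteristically simple and let $\ell\geq2$ be an integer. Then $D(T,k-1)$ lies in some $\sym\Gamma\wr\sy\ell$ in product action if and only if one of the following holds:
\begin{enumerate}
\item $T\cong S^\ell$ with $S$ non-abelian and directly indecomposable;
\item $(k,\ell)=(3,2)$, and $T$ is $C_2\times C_2$ or an elementary abelian $p$-group with $p\equiv1\pmod 3$;
\item $(k,\ell)=(4,3)$, and $T$ is abelian but not of exponent $2$.
\end{enumerate}
\end{corollary}

The example $C_2\times C_2$ is already visible in~\cite[Section~2.2]{bcps}, as a Latin-square graph whose complement is the $4\times4$ lattice graph.

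We use the passage from cartesian decompositions to factorisations developed in~\cite{kov,recog,book}. In place of strips, we attach to a factorisation a family of normal endomorphisms of $T$, the classical tool of the Krull--Remak--Schmidt Theorem. The key step is the commutator identity in Proposition~\ref{endos}(4), which imposes a tree-like structure on $I$. Its consequence, Proposition~\ref{tree}, takes over the role of the argument with cycles of strips in~\cite[Section~3]{ps}. The classification of finite simple groups is not used.

We do not list the invariant decompositions for every pair $(T,G_0)$. For $T$ a vector space and $k=2$, that problem would include deciding which linear groups are imprimitive.

\section{Cartesian decompositions and transitive centralisers}\label{sec:cd}

Maps act on the right. Let $\E=\{\Gamma_i\mid i\in L\}$ be a set of partitions of a set $\Omega$, each with at least two blocks. Write $\mu[i]$ for the block of $\Gamma_i$ that contains the point $\mu$. We call $\E$ a {\em cartesian decomposition} if
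\begin{itemize}
\item[(C1)] each point $\mu$ is determined by its coordinates $\mu[i]$; and
\item[(C2)] for all $\mu,\nu\in\Omega$ and $J\subseteq L$, some point agrees with $\mu$ on $J$ and with $\nu$ on $L\setminus J$.
\end{itemize}
It is {\em non-trivial} if $|L|\geq2$. By (C2), any finitely many coordinates can be prescribed freely. So for finite $L$ we recover the usual definition, namely $\Omega=\prod_i\Gamma_i$. For infinite $L$, the examples include the full product, and the set of its points that differ from a given point in finitely many places. A permutation {\em preserves} $\E$ if it permutes the $\Gamma_i$; it then acts on $L$.

A cartesian decomposition of $\Omega(T)$ is {\em standard} if each $\Gamma_i$ is the set of orbits of $N_i^k$ for some normal subgroup $N_i$ of $T$. We may then identify $\Gamma_i$ with $\Omega(T/N_i)$. Representatives with last entry $1$ identify $\Omega(T)$ with $T^{k-1}$, and the orbits of $N_i^k$ with the cosets of $N_i^{k-1}$. Hence a family $(N_i)$ gives a standard decomposition exactly when its coset partitions form a cartesian decomposition of $T$. In that case $T=N_i\times S_i$, where $S_i=\bigcap_{j\neq i}N_j$. For finite $L$, standard decompositions therefore correspond to direct decompositions $T=\prod_iS_i$.

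Our first task is to control the action of $M$ on $L$. For finite $L$ and characteristically simple $M$, this is done in~\cite{ps} and~\cite{ds} by divisibility arguments. We use centralisers instead.

\begin{lemma}\label{cent}
Suppose that a permutation $g$ commutes with a transitive group $C$, and that both preserve a cartesian decomposition $\E$. If $ig=j\neq i$, then $jg=i$, $|\Gamma_i|=|\Gamma_j|=2$, and $g$ permutes the four blocks of $\Gamma_i$ and $\Gamma_j$ cyclically.
\end{lemma}
\begin{proof}
Call a point $\mu$ {\em tight} if, for every index $i$ moved by $g$,
\begin{equation}\label{tight}
\mu[ig^{-1}]g=\mu[i]\quad\mbox{or}\quad\mu[i]g=\mu[ig].
\end{equation}
Cut each non-trivial cycle of $g$ on $L$, finite or infinite, into segments of two or three consecutive indices. Take any point $\nu$. By (C2), some point $\mu$ agrees with $\nu$, $\nu g$ and $\nu g^2$ at the first, second and third members of the segments, respectively. Then $\mu[i]g=\mu[ig]$ whenever $ig$ follows $i$ within a segment, so $\mu$ is tight. The set of tight points is $C$-invariant, and hence all points are tight.

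Let $j=ig\neq i$. If $ig^{-1}\neq j$, then we can prescribe three coordinates so that \eqref{tight} fails. Thus $ig^{-1}=j$, and \eqref{tight} says that $\Gamma_j=\{\gamma g^{-1},\gamma g\}$ for every $\gamma\in\Gamma_i$. As $|\Gamma_j|\geq2$, the lemma follows.
\end{proof}

For $t\in T$ and $a\in I$, let $t^{(a)}\in M$ have entry $t$ in position $a$ and $1$ elsewhere, and put $\delta(t)=(t,\ldots,t)$. Set $T_a=\{t^{(a)}\mid t\in T\}$ and $R_a=\prod_{b\neq a}T_b$. Then $R_a$ is regular on $\Omega(T)$ and centralises $T_a$.

\begin{proposition}\label{base}
Let $\E$ be an $M$-invariant cartesian decomposition of $\Omega(T)$, and let $O$ be an $M$-orbit in $L$ with $|O|>1$. Then $O=\{i,j\}$ with $|\Gamma_i|=|\Gamma_j|=2$, and $M$ induces a regular cyclic group of order $4$ on $\Gamma_i\times\Gamma_j$.
\end{proposition}
\begin{proof}
Lemma~\ref{cent} applies to each element of each $T_b$. So $T_b$ induces a group of exponent at most $2$ on $L$, and $M$ induces an abelian group. An element of $M$ that fixes one index in $O$ therefore fixes them all.

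Choose $a\in I$ and $u\in T_a$ acting non-trivially on $O$. Then $|\Gamma_i|=2$ for all $i\in O$. On $X=\bigsqcup_{i\in O}\Gamma_i$, the element $u^2$ acts as the permutation $z$ that swaps the two blocks of every $\Gamma_i$. This $z$ is central in the induced group $M^X$, and each element of each $T_b$ has square $1$ or $z$ on $X$. Hence $M^X/\langle z\rangle$ is an elementary abelian $2$-group.

Take $i\in O$, a point $\mu$, and $g\in M$ such that $\mu g$ differs from $\mu$ precisely at $i$. If $ig\neq i$, then $\mu g^2$ differs from $\mu$ precisely at $i$ and $ig$. So $g^2$ acts as $z$, and $O=\{i,ig\}$. If $ig=i$, then $g$ acts on $X$ as the transposition of the blocks of $\Gamma_i$. So $[g,u]$ moves precisely the blocks of $\Gamma_i$ and $\Gamma_{iu}$. It must act as $z$, and $O=\{i,iu\}$.

Thus $O=\{i,j\}$, and $u$ induces a $4$-cycle on $\Gamma_i\times\Gamma_j$. The group generated by a $4$-cycle is self-centralising in $\sy4$. Hence the transitive group $R_a$ induces this cyclic group, and then so does $T_a$.
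\end{proof}

Let $\E^*$ be obtained from $\E$ by replacing each such pair $\Gamma_i,\Gamma_j$ with its common refinement, which we call a {\em square}. Then $\E^*$ is a cartesian decomposition each of whose members is $M$-invariant. Every diagonal group that preserves $\E$ also preserves $\E^*$.

\section{Normal endomorphisms and factorisations of direct powers}\label{sec:endo}

Put $Z=\mathsf Z(T)$. An endomorphism of $T$ is {\em normal} if it commutes with all inner automorphisms. We denote the trivial and identity endomorphisms by $0$ and $1$. If $e$ is normal, then
\begin{equation}\label{comm}
[s,t]e=[se,t]=[s,te]\quad\mbox{for all }s,t\in T.
\end{equation}
So two normal endomorphisms $e,f$ agree on $T'$ if and only if $(te)Z=(tf)Z$ for all $t\in T$. In this case we write $e\equiv f$. This relation is compatible with composition, and it is equality if $Z=1$. The next lemma is a variant of Fitting's Lemma; compare~\cite[Section~3.3]{rob}.

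\begin{lemma}\label{fitting}
Let $e$ and $f$ be normal endomorphisms of $T$.
\begin{enumerate}
\item $e^2\equiv e$ and $ef\equiv fe$.
\item If $T$ is as in Theorem~\ref{main}, then $e\equiv0$ or $e\equiv1$. Moreover, for some $n$, every composite of $n$ homomorphisms $T\to Z$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{comm}, we have $[s,t]ef=[se,tf]=[s,t]fe$ and $[s,t]e^2=[se,te]=[s,t]e$.

(2) By (1), the map $\varphi:t\mapsto(te)^{-1}(te^2)$ is a homomorphism $T\to Z$. It commutes with $e$, and induction gives $te^{m+1}=(te)\prod_{r=0}^{m-1}te^r\varphi$. So $e^{m+1}$ is determined by the endomorphism $1+e+\cdots+e^{m-1}$ of $Z$, and also by the corresponding endomorphism of $T/T'$. Thus $e$ has only finitely many powers, and some $e^m$ with $m\geq1$ is idempotent. Then $T=Te^m\times\ker e^m$, so $e\equiv e^m\in\{0,1\}$.

Every element of the ring $\mathsf{Hom}(T,Z)$ is a normal endomorphism. As $T\neq Z$, the previous paragraph shows that it is nilpotent. Let $B$ be a finite one of $Z$ and $T/T'$. The image of $\mathsf{Hom}(T,Z)$ in $\mathsf{End}\,B$ is a finite nil ring, so it is nilpotent. If all composites of $n-1$ elements vanish on $B$, then all composites of $n$ elements vanish on $T$.
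\end{proof}

For the rest of this section, $\E=\{\Gamma_i\mid i\in L\}$ is a cartesian decomposition of $\Omega(T)$ whose members are $M$-invariant, and $G_0\leq\aut T\times\sy k$ preserves $\E$. Let $\omega$ be the point $\Delta$, let $K_i$ be the stabiliser of $\omega[i]$ in $M$, and put $H_i=\bigcap_{j\neq i}K_j$. By (C2), $H_i$ is transitive on $\Gamma_i$. Hence
\begin{equation}\label{fact}
K_i\neq M,\qquad K_iH_i=M,\qquad K_i\cap H_i=\Delta.
\end{equation}
Let $i\in L$, $a\in I$ and $t\in T$. By \eqref{fact}, there is $h\in H_i$ with $t^{(a)}h\in K_i$, and the coset $h\Delta$ is uniquely determined. So there is a unique element
$$
h^i_a(t)\in H_i\cap R_a\quad\mbox{such that}\quad t^{(a)}h^i_a(t)\in K_i.
$$
For $b\neq a$, let $te^i_{ab}$ denote the $b$-th entry of $h^i_a(t)$.

\begin{proposition}\label{endos}
The maps $e^i_{ab}$ are normal endomorphisms of $T$ with the following properties.
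\begin{enumerate}
\item If $g=(\alpha,\pi)\in G_0$, then $e^{ig}_{a\pi,b\pi}=\alpha^{-1}e^i_{ab}\alpha$.
\item If $i\neq j$, then $e^i_{ab}e^j_{ab}\equiv0$.
\item If $h^i_a(t)=1$ for all but finitely many $i$, then $\prod_ite^i_{ab}=t$.
\item For distinct $a,b,d\in I$, all $i,j\in L$, and all $s,t\in T$,
$$
\bigl[(se^i_{ad})(se^i_{ab})^{-1},\ (te^j_{bd})(te^j_{ba})^{-1}\bigr]=1.
$$
\end{enumerate}
\end{proposition}
\begin{proof}
Since $T_a$ centralises $R_a$, we have $(st)^{(a)}h^i_a(s)h^i_a(t)\in K_i$. By uniqueness, $h^i_a$ is a homomorphism. Conjugating the defining conditions by an element of $\Delta$, or by $g$, gives normality and (1).

(2) Put $h=h^i_a(s)$ and $h'=h^j_a(t)$. Then
$$
[h,h']=[s^{(a)}h,h']=[h,t^{(a)}h'].
$$
The first expression lies in $K_l$ for $l\neq i,j$, the second in $K_i$, and the third in $K_j$. So $[h,h']\in\Delta\cap R_a=1$. Its $b$-th entry is $[s,t]e^i_{ab}e^j_{ab}$.

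(3) The elements $h^i_a(t)$, for $i\in L$, commute by the proof of (2). So $t^{(a)}\prod_ih^i_a(t)$ lies in every $K_j$, and hence equals $\delta(t)$.

(4) Put
\begin{align*}
x&=h^i_a(s)\,\delta(se^i_{ab})^{-1}\in H_i,& x'&=s^{(a)}x\in K_i,\\
y&=h^j_b(t)\,\delta(te^j_{ba})^{-1}\in H_j,& y'&=t^{(b)}y\in K_j.
\end{align*}
The elements $x,x'$ differ only in position $a$, where $y$ and $y'$ have entry $1$. Likewise $y,y'$ differ only in position $b$, where $x$ and $x'$ have entry $1$. Therefore
$$
[x,y]=[x',y]=[x,y']=[x',y'].
$$
Every $K_l$ contains one of $x,x'$ and one of $y,y'$. So this commutator lies in $\Delta$. Its $a$-th entry is $1$, and hence so is its $d$-th entry.
\end{proof}

\begin{lemma}\label{standard}
If $e^i_{ab}$ does not depend on $(a,b)$, then $\Gamma_i$ is the set of orbits of $N^k$ for some normal subgroup $N$ of $T$.
\end{lemma}
\begin{proof}
Write $e=e^i_{ab}$. Let $N=\{t\mid t^{(a)}\in K_i\mbox{ for all }a\}$, and define $S$ in the same way from $H_i$. These are normal subgroups of $T$, as $\Delta\leq K_i\cap H_i$. For all $t$ and $a$,
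$$
(te)^{(a)}=\delta(te)h^i_a(t)^{-1}\in H_i,\quad
(t(te)^{-1})^{(a)}=t^{(a)}h^i_a(t)\delta(te)^{-1}\in K_i.
$$
Hence $T=NS$, and so $K_i=N^k(K_i\cap S^k)\leq N^k\Delta\leq K_i$. Thus $\omega[i]$ is an orbit of $N^k$, and so are its images under $M$.
\end{proof}

A {\em colouring} is a map $c$ from the ordered pairs of distinct elements of $I$ to $L$. Let $\eps_c$ be the composite of the maps $e^{c(a,b)}_{ab}$ over all such pairs, in a fixed order. Call $c$ {\em active} if $\eps_c\not\equiv0$. By Lemma~\ref{fitting}(1) and Proposition~\ref{endos}(2),
\begin{equation}\label{atom}
\eps_ce^i_{ab}\equiv e^i_{ab}\eps_c\equiv
\begin{cases}\eps_c&\mbox{if }i=c(a,b),\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular, $\eps_c\eps_{c'}\equiv0$ if $c\neq c'$. An element $g=(\alpha,\pi)$ of $G_0$ acts on colourings by $(cg)(a\pi,b\pi)=c(a,b)g$, and $\eps_{cg}\equiv\alpha^{-1}\eps_c\alpha$. So $G_0$ permutes the active colourings.

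\begin{lemma}\label{exist}
If $t\in T\setminus Z$, then $t\eps_c\notin Z$ for some colouring $c$. In particular, an active colouring exists if $T$ is non-abelian.
\end{lemma}
\begin{proof}
Choose $s$ with $w=[t,s]\neq1$. Run once through the pairs $(a,b)$. If $we^i_{ab}\neq1$ for some $i$, then set $c(a,b)=i$ and replace $w$ with $we^i_{ab}$; otherwise skip the pair. Consider the final value of $w$, which is not $1$. Normal endomorphisms commute on $T'$. So $we^j_{ab}=1$ for all $j$ if $(a,b)$ was skipped, and for all $j\neq c(a,b)$ otherwise. Thus Proposition~\ref{endos}(3) applies to $w$, and shows that no pair was skipped. Hence $1\neq w=[t,s]\eps_c=[t\eps_c,s]$.
\end{proof}

In the next proof it helps to picture $I$ inside an edge-coloured tree, with $c(a,b)$ the first colour on the path from $a$ to $b$.

\begin{proposition}\label{tree}
Let $c$ be a non-constant active colouring, and let $Q$ be the group induced on $I$ by the stabiliser of $c$ in $G_0$. Then \eqref{star} holds with $Q$ in place of $P$.
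\end{proposition}
\begin{proof}
Call $a\in I$ a {\em leaf} if $c(a,b)$ is independent of $b$. A {\em branch at $a$} is a non-empty set of the form $\{d\neq a\mid c(a,d)=i\}$. The group $Q$ permutes the leaves and permutes the branches.

\claim1 If $a,b,d$ are distinct, then $c(a,d)=c(a,b)$ or $c(b,d)=c(b,a)$.

\pclaim1 Suppose not. Apply Proposition~\ref{endos}(4), with $i=c(a,d)$ and $j=c(b,d)$, to the elements $s\eps_c$ and $t\eps_c$. By \eqref{atom}, the two arguments of the commutator equal $s\eps_c$ and $t\eps_c$ modulo $Z$. So $[s,t]\eps_c=1$ for all $s,t$, and $c$ is not active.\eclaim

\claim2 Some point is not a leaf. In particular, $k\geq3$.

\pclaim2 Suppose that $c(a,b)=c_a$ for all $a\neq b$, and take $1\neq w\in T'\eps_c$. If $j\neq c_a$, then $h^j_a(w)=1$ by \eqref{atom}, so $w^{(a)}\in K_j$. Put $i=c_1$, and let $u$ be the product of the $w^{(a)}$ with $c_a=i$. Then $u\in H_i$. Also $u^{-1}\delta(w)$ is the product of the remaining $w^{(a)}$, so $u\in K_i$. Hence $u\in\Delta$, which forces $c$ to be constant.\eclaim

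Among all branches at all points, choose one of least size, say the branch $A$ at $a$. By Claim~2, $|A|<k-1$, so $a$ is not a leaf.

\claim3 Every $b\in A$ is a leaf.

\pclaim3 Otherwise some branch $B$ at $b$ does not contain $a$. For $d\in B$ we have $c(b,d)\neq c(b,a)$, so $c(a,d)=c(a,b)$ by Claim~1. Thus $B\subseteq A\setminus\{b\}$, contrary to the choice of $A$.\eclaim

Fix $b\in A$. As $b$ is a leaf and $a$ is not, they lie in different $Q$-orbits. Suppose that $\pi\in Q_b$ and $a'=a\pi\neq a$. Then $A\pi$ is a branch at $a'$ that contains $b$. Both $A$ and $A\pi$ consist of leaves, so $a'\notin A$ and $a\notin A\pi$. That is, $c(a,b)\neq c(a,a')$ and $c(a',b)\neq c(a',a)$, contradicting Claim~1. Hence $Q_b\leq Q_a$.
\end{proof}

\section{Diagonal groups over non-abelian groups}

We begin with the construction that accounts for condition \eqref{star}.

\begin{lemma}\label{construct}
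A diagonal group whose top group satisfies \eqref{star} preserves a non-trivial cartesian decomposition with finitely many factors.
\end{lemma}
\begin{proof}
Let $O=bP$. The map $f:O\to I\setminus O$ given by $b\pi\mapsto a\pi$ is well defined and $P$-equivariant. For each $d\in O$, partition the cosets $\Delta x$ by the value of $x_{df}^{-1}x_d$. If $|I\setminus O|\geq2$, also partition them by the tuple $(x_d)_{d\notin O}$, taken up to left multiplication by a constant tuple. These data can be prescribed independently, and they determine $\Delta x$. There are at least two partitions, since $k\geq3$. Each is $M$-invariant, and $G_0$ permutes them.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{main}]
One direction is Lemma~\ref{construct}. For the other, suppose that \eqref{star} fails and that $G$ preserves a cartesian decomposition $\E$. We apply Section~\ref{sec:endo} to $\E^*=\{\Gamma_i\mid i\in L\}$.

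By Lemma~\ref{exist} there is an active colouring $c$, and $\eps_c\equiv1$ by Lemma~\ref{fitting}(2). By \eqref{atom}, no other colouring is active, so $G_0$ fixes $c$. Proposition~\ref{tree} now shows that $c$ is constant, say with value $i$.

Suppose that $j\in L\setminus\{i\}$. By \eqref{atom}, every $e^j_{ab}$ maps $T$ into $Z$. So
$$
\eta:x\mapsto\prod_{a\in I}h^j_a(x_a)
$$
is an endomorphism of $M$ with central image, and
$$
x(x\eta)=\prod_{a\in I}(x_a)^{(a)}h^j_a(x_a)\in K_j.
$$
Thus $x\in K_j$ if and only if $x\eta\in K_j$. Each entry of $x\eta^n$ is a product of images of entries of $x$ under composites of $n$ homomorphisms $T\to Z$. By Lemma~\ref{fitting}(2), some $\eta^n$ is trivial. Hence $K_j=M$, contradicting \eqref{fact}.

Therefore $|\E^*|=1$. Its only member is not a square, since $|\Omega(T)|\geq|T|>4$. So $\E$ is trivial.
\end{proof}

\begin{proof}[The proof of Theorem~\ref{qp}]
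The normal subgroup $Z^k$ is intransitive, and it acts non-trivially unless $Z=1$. So $Z=1$ in both parts, and $\equiv$ is equality. By Lemma~\ref{exist}, the kernels of the $\eps_c$ intersect trivially.

Let $\E$ be $G$-invariant, and apply Section~\ref{sec:endo} to $\E^*$. For each $i$, some $e^i_{ab}$ is non-zero, as otherwise $K_i$ would contain every $T_a$. If $\Gamma_i$ were a square, then $K_i\geq(T')^k$, and so every $e^i_{ab}$ would vanish on $T'$ and hence on $T$. Thus $\E^*=\E$.

(1) Suppose that $c$ is active and not constant, and let $Q$ be as in Proposition~\ref{tree}. Then $k\geq3$ and $Q$ is intransitive, so some orbit $aQ$ misses two points $b$ and $d$. Let $N$ be generated by the elements $(t\eps_{cg})^{(a\pi)}$, where $t\in T$ and $g=(\alpha,\pi)\in G_0$. Then $N$ is normal in $M\rtimes G_0$, and it moves $\omega$.

If $a\pi\in\{b,d\}$, then $cg\neq c$, and so $\eps_{cg}\eps_c=0$. Therefore every $x\in\Delta N$ satisfies $x_b\eps_c=x_d\eps_c$. Hence $\Delta N\neq M$, and $N$ is intransitive. This contradicts quasiprimitivity.

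So all active colourings are constant. By \eqref{atom}, $e^i_{ab}\eps_c$ is independent of $(a,b)$ for every $c$. As the $\eps_c$ have trivial common kernel, the same holds for $e^i_{ab}$. Lemma~\ref{standard} shows that $\E$ is standard.

(2) Sufficiency follows from Lemma~\ref{construct} or from the standard decomposition given by the $S_i$. Conversely, let $\E$ be finite and non-trivial. The $\eps_c$ are finitely many orthogonal normal idempotents with trivial common kernel. So $T$ is the direct product of the subgroups $T\eps_c$ with $c$ active, and $G_0$ permutes these. If there are at least two, we are done. Otherwise the only active colouring $c$ is fixed by $G_0$, and $\eps_c=1$. Since each $i$ has some $e^i_{ab}\neq0$, equation \eqref{atom} shows that $c$ takes every value in $L$. So $c$ is not constant, and Proposition~\ref{tree} gives \eqref{star}.
\end{proof}

The following two examples show that neither finiteness assumption in Theorem~\ref{main} can be omitted. The first uses Corner's theorem~\cite{corner}: a countable ring with $1$ whose additive group is reduced and torsion-free is the endomorphism ring of a countable torsion-free abelian group.

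We also need a small calculation. If $A$ is abelian and $k=3$, then $\Omega(A)$ is an abelian group on which $\sigma=(1\,2\,3)$ satisfies $1+\sigma+\sigma^2=0$. It is the direct sum of the copy $\{t^{(1)}\mid t\in A\}$ of $A$ and the image of this copy under $\sigma$. So each endomorphism that commutes with $\sigma$ is uniquely of the form $\varphi+\psi\sigma$, with $\varphi,\psi\in\mathsf{End}\,A$ acting entrywise. It is idempotent if and only if
\begin{equation}\label{idem}
\varphi^2-\psi^2=\varphi\quad\mbox{and}\quad\varphi\psi+\psi\varphi-\psi^2=\psi.
\end{equation}

\begin{example}\label{ex:corner}
We construct a non-abelian, directly indecomposable group $T$ such that the diagonal action of $T\wr C_3$ lies in $\sym\Gamma\wr\sy2$. The real quaternions
$$
\varphi=(1+\sqrt5\,\mathbf i+\sqrt2\,\mathbf j)/2\quad\mbox{and}\quad\psi=\sqrt2\,\mathbf j
$$
satisfy
$$
\varphi^2=\varphi-2,\qquad\psi^2=-2,\qquad\varphi\psi+\psi\varphi=\psi-2.
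$$
These relations imply \eqref{idem}, and they also hold for the pair $(1-\varphi,-\psi)$. The ring $\mathcal O$ generated by $\varphi$ and $\psi$ is spanned over $\Z$ by $1,\varphi,\psi,\varphi\psi$, so its additive group is free. Choose a countable torsion-free abelian group $A$ with $\mathsf{End}\,A=\mathcal O$. It is indecomposable, since $\mathcal O$ has no zero divisors.

The map $\psi$ is injective on $A$, but it is not a unit of $\mathcal O$. So $A/A\psi$ is a non-zero vector space over $\mathbb F_2$. As $\psi\varphi=(1+\psi-\varphi)\psi$, the map $\varphi$ acts on this space, and it acts as an idempotent. Replacing $(\varphi,\psi)$ with $(1-\varphi,-\psi)$ if necessary, we may assume that $\varphi$ is not surjective there. Then $A\varphi+A\psi$ lies in a subgroup $A_0$ of index $2$ in $A$.

Let $T=C_3\rtimes A$, where the elements outside $A_0$ invert $C_3$. Then $\mathsf Z(T)=A_0$ and $T/T'\cong A$. In any direct decomposition of $T$ into two factors, one factor is perfect and soluble, hence trivial. So $T$ is indecomposable.

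Put $V=\Omega(A)$, and let $\lambda:M\to V$ be the natural epimorphism. The map $\varrho=\varphi+\psi\sigma$ is an idempotent other than $0$ and $1$, and $V\varrho\leq A_0^3\lambda$. Set
$$
K=\{x\in M\mid x\lambda\varrho=0\},\qquad H=\Delta\{z\in A_0^3\mid z\lambda\in V\varrho\}.
$$
Both are $\sigma$-invariant subgroups. As $H\lambda=V\varrho$, we have $KH=M$. As $A_0^3\cap\ker\lambda\leq\Delta$, we have $K\cap H=\Delta$. So $T\wr C_3$ preserves the decomposition $\Omega(T)=[M:K]\times[M:H]$. Both factors are countably infinite, since $V\varrho$ and $V/V\varrho$ are non-zero and torsion-free. This gives the required embedding.
\end{example}

\begin{example}\label{ex:periodic}
Let $T$ be a finite non-abelian simple group. In this example only, let $M$ be the group of periodic sequences $\Z\to T$, and let $\Delta\cong T$ be the subgroup of constant sequences. Let $\sigma$ be the shift, and let $G=M\rtimes\langle\sigma\rangle$ act on $\Omega=[M:\Delta]$.

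The group $M$ is the directed union of the subgroups $M_n\cong T^n$ of sequences with period $n$, and $\sigma$ permutes the simple factors of $M_n$ cyclically. Hence $M$ is a minimal normal subgroup of $G$. If $x\in M$ and $r\neq0$, then $x\sigma^r$ moves the simple factors of $M_n$ for any period $n>|r|$ of $x$. So $M$ has trivial centraliser, and every non-trivial normal subgroup of $G$ contains $M$. Thus $G$ is quasiprimitive, with unique minimal normal subgroup $M$. The point stabiliser $\Delta$ in $M$ is simple and projects onto every coordinate. Of the definition of simple diagonal type in~\cite{ps}, only the requirement that $M$ be a finite power of $T$ is missing.

Since the elements of $T$ have finite order, $\Delta x\mapsto(x_n^{-1}x_{n+1})_{n\in\Z}$ is a bijection from $\Omega$ onto the set $\Gamma$ of periodic sequences. Separating even and odd $n$ identifies $\Omega$ with $\Gamma^2$. The group $M$ acts on each coordinate separately, and $\sigma$ interchanges the two coordinate partitions. So $G\leq\sym\Gamma\wr\sy2$.
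\end{example}

\section{Diagonal groups over arbitrary groups}

\begin{proof}[The proof of Theorem~\ref{sym}]
Take $G_0=\sy k$. By Proposition~\ref{base}, the orbits of $T\wr\sy k$ on $\E$ are finite. Replace each orbit with its common refinement. This gives a cartesian decomposition each of whose members is invariant under $M$ and $\sy k$. Since $\sy k$ is $2$-transitive, it is standard by Proposition~\ref{endos}(1) and Lemma~\ref{standard}. Each orbit is a cartesian decomposition of the corresponding factor $\Omega(S)$.

So we may assume that $\E$ is a single orbit with $|\E|\geq2$. We must show that it is one of (1)--(3), with $S=T$. Write $\E^*=\{\Gamma_i\mid i\in L\}$; then $\sy k$ is transitive on $L$.

If $|L|=1$, then the only member of $\E^*$ is a square. The regular group $T^{k-1}$ is then cyclic of order $4$, so $k=2$ and $T=\Z/4\Z$. By Lemma~\ref{cent}, a generator permutes the four blocks cyclically, and we obtain (1). Assume from now on that $|L|\geq2$.

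\claim1 $T$ is abelian.

\pclaim1 Otherwise there is an active colouring $c$. For $\pi\in\sy k$ we have $\eps_{c\pi}\equiv\eps_c$, so $c\pi=c$ by \eqref{atom}. By Proposition~\ref{tree}, $c$ is constant. Its value is then fixed by $\sy k$, which is impossible.\eclaim

Write $V=M/\Delta$ additively. Then $V=\bigoplus_{i\in L}V_i$, where the $V_i=H_i/\Delta$ are non-zero and are permuted transitively by $\sy k$. The blocks of $\Gamma_i$ are the fibres of the projection onto $V_i$. We have $k\geq3$, since for $k=2$ the transposition acts as $-1$. In particular, $t^{(a)}\neq t^{(b)}$ in $V$ whenever $t\neq0$ and $a\neq b$.

Fix $i\in L$, and let $Q$ be its stabiliser in $\sy k$. Write $a\sim b$ if $a=b$ or $(a\,b)\in Q$. This is a $Q$-invariant equivalence relation on $I$ with at least two classes.

\claim2 If $\tau$ and $\tau'$ are disjoint transpositions outside $Q$, then $\tau\tau'$ lies in $Q$ and acts on $V_i$ as $-1$.

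\pclaim2 Comparing entries gives $v+v\tau\tau'=v\tau+v\tau'$ for all $v\in V$. Take $0\neq v\in V_i$ and project onto $V_i$. The right side projects to $0$, so $v\tau\tau'\in V_{i\tau\tau'}$ projects to $-v$.\eclaim

\claim3 No class has size $k-1$.

\pclaim3 Suppose that $I\setminus\{a\}$ is a class. Then $Q$ is the stabiliser of $a$. For distinct $b,d\neq a$, comparing entries gives
$$
v+v(a\,b\,d)+v(a\,d\,b)=v(a\,b)+v(a\,d)+v(b\,d).
$$
For $v\in V_i$, projection onto $V_i$ yields $v=v(b\,d)$. As $(b\,d)$ fixes the position $a$, the $b$-th and $d$-th entries of $v$ are equal. So a non-zero element of $V_i$ has the form $t^{(a)}$. Its images $t^{(1)},\ldots,t^{(k)}$ lie in distinct summands and add up to $0$, a contradiction.\eclaim

\claim4 If some class has at least two points, then $\E^*$ is as in (3).

\pclaim4 Let $a,a'$ be distinct points of a class $A$. By Claim~3 there are distinct points $b,b'\notin A$. By Claim~2, $(a\,b)(a'\,b')$ lies in $Q$, and it maps $A$ to a different class. So $A=\{a,a'\}$, and $\{b,b'\}$ is a class. As $b,b'$ were arbitrary, $k=4$.

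We may take the classes to be $\{1,2\}$ and $\{3,4\}$. Then $Q$ is dihedral of order $8$, $|L|=3$, and both $(1\,3)(2\,4)$ and $(1\,4)(2\,3)$ act on $V_i$ as $-1$. So the normal four-subgroup of $\sy4$ acts on the three summands through its three non-trivial sign characters.

This subgroup therefore fixes all elements of order $2$ in $V$, and it acts trivially on $V/2V=\Omega(T/2T)$. But $(1\,2)(3\,4)$ moves $t^{(1)}$ whenever $t$ is a non-zero element of $T$ or of $T/2T$. Hence $T$ is uniquely $2$-divisible. The summands are then the eigenspaces of the four-subgroup, and the projections onto them have the same fibres as the three forms in (3).\eclaim

\claim5 If all classes are singletons, then $\E^*$ is as in (2).

\pclaim5 Suppose that $k\geq4$. By Claim~2, every double transposition acts on $V_i$ as $-1$. One of them is the product of two others, so they all act trivially on $V_i$. As they form a conjugacy class, they act trivially on $V$, which is false.

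Thus $k=3$. The relation $1+\sigma+\sigma^2=0$ forces $\sigma=(1\,2\,3)$ to fix $i$. So $Q=\langle\sigma\rangle$ and $|L|=2$. The projection onto $V_i$ has the form $\varrho=\varphi+\psi\sigma$, where $\varphi,\psi\in\mathsf{End}\,T$ satisfy \eqref{idem}. Conjugation by $(2\,3)$ gives $1-\varrho=\varphi+\psi\sigma^2$, and so $\psi=2\varphi-1$. Now \eqref{idem} yields $3\varphi(1-\varphi)=1$.

Hence $T$ is uniquely $3$-divisible, and $\theta=3\varphi-2$ satisfies
$$
1+\theta+\theta^2=0\quad\mbox{and}\quad 3\varrho=1+\theta\sigma+\theta^2\sigma^2.
$$
The map $3\varrho$ sends $(x_1,x_2,x_3)$ to $(u,u\theta,u\theta^2)$, where $u=x_1+x_2\theta^2+x_3\theta$. This image lies in $\Delta$ only if $u=0$. So $\Gamma_i$ is the partition by the value of $u$, and the other partition is its image under $(2\,3)$.\eclaim

In Claims~4 and~5, the group $M$ induces a copy of $T$ on each $\Gamma_i$. The group $\Z/4\Z$ is not $2$-divisible and has no endomorphism $\theta$ with $1+\theta+\theta^2=0$. So no member of $\E^*$ is a square, and $\E=\E^*$.
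\end{proof}

\begin{proof}[The proof of Corollary~\ref{cor}]
An embedding amounts to an invariant cartesian decomposition $\E$ with $\ell$ factors of equal cardinality. In the proof of Theorem~\ref{sym}, the standard decomposition attached to $\E$ was formed from the orbits of $T\wr\sy k$. It is therefore invariant under $\aut T$.

Suppose that $T$ is non-abelian, so that $Z=1$. Then $\E$ is standard, and $T=S_1\times\cdots\times S_\ell$ with the factors permuted by $\aut T$. They are permuted transitively, as $T$ is characteristically simple. If $S_1=A\times B$ with $A,B\neq1$, then exchanging $A$ with its copy in $S_2$ gives an automorphism that does not permute the $S_i$. So (1) holds. Conversely, assume (1). Projections onto direct factors of $T$ commute, by Lemma~\ref{fitting}(1). So each direct factor is a product of some of the $\ell$ given copies of $S$, and $\aut T$ permutes these copies.

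Suppose that $T$ is abelian. Then it is a vector space over a prime field. The group $\aut T$ is transitive on non-zero vectors, so it preserves no non-trivial direct decomposition. Thus $\E$ is as in Theorem~\ref{sym}(2) or (3), with $S=T$. The decomposition in Theorem~\ref{sym}(3) is always invariant under $\aut T$, and this gives case (3).

The decomposition in Theorem~\ref{sym}(2) determines the pair $\{\theta,\theta^2\}$, by the formula for $3\varrho$. So it is invariant exactly when $\aut T$ normalises the group $\langle\theta\rangle$ of order $3$. A scalar $\theta$ exists exactly when the field is $\mathbb F_p$ with $p\equiv1\pmod3$. If $\theta$ is not scalar, choose $t$ with $t\theta$ outside the span of $t$. The stabiliser of $t$ in $\aut T$ is transitive on the vectors outside that span, and it must preserve $\{t\theta,t\theta^2\}$. This forces $T=C_2\times C_2$, where $\langle\theta\rangle$ is indeed normal in $\aut T$. This gives case (2).
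\end{proof}

\end{document}
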